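\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\title{Higher Bruhat orders have exponential dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The higher Bruhat order $B(n,k)$ of Manin and Schechtman is the order on the signotopes of rank $k+1$ on $n$ elements that is generated by changing one minus sign into a plus sign.
Poliakova (2026) proved that for fixed $k\geq 3$ its Dushnik--Miller dimension is $\Omega(n^{2k+1})$, and asked whether the dimension is bounded by a polynomial in $n$.
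We show that it is $2^{\Theta(n^k)}$, that is, at least a fixed power of the size of $B(n,k)$.
It follows that $B(n,k)$ cannot be described by inclusion of subsets of a ground set of size $2^{o(n^k)}$, and that comparability is not determined by the restrictions to $o(n)$ elements.
\end{abstract}

\maketitle

\section{Introduction}

The weak order on permutations has two familiar descriptions.
One can move upwards by adjacent transpositions, or one can compare inversion sets by inclusion.
Manin and Schechtman~\cite{MS} extended the first description to higher dimensions.
The elements of their higher Bruhat orders encode pseudoline arrangements and, more generally, one-element extensions of cyclic hyperplane arrangements~\cite{FW01,Ziegler}.
In this paper, we measure how far these orders are from having a description of the second kind.

Let $[n]=\{1,\dots,n\}$.
The \emph{series} of a finite linearly ordered set $Y$ is the list of its subsets of size $|Y|-1$ in lexicographic order.
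It begins with $Y\setminus\{\max Y\}$ and ends with $Y\setminus\{\min Y\}$.

\begin{definition}[Signotope]
A \emph{signotope of rank $r$} on a finite linearly ordered set assigns $+$ or $-$ to each $r$-subset so that the sign changes at most once along the series of each $(r+1)$-subset.
\end{definition}

\begin{definition}[Higher Bruhat order]
The elements of $B(n,k)$ are the signotopes of rank $k+1$ on $[n]$.
We write $\sigma\preceq\tau$ if $\tau$ can be reached from $\sigma$ through signotopes by \emph{single steps}, each of which turns one $-$ into a $+$.
\end{definition}

If $\sigma\preceq\tau$, then $\sigma^{-1}(+)\subseteq\tau^{-1}(+)$.
The converse holds for $k=1$, and Felsner and Weil~\cite{FW00} proved it for $k=2$.
Ziegler~\cite{Ziegler} showed that it fails in $B(8,3)$.
This leaves room for a description by some other kind of inversion sets, and the classical obstacle to such a description is the following parameter~\cite{DM}.

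\begin{definition}[Dimension]
The \emph{dimension} $\dim P$ of a finite poset $P$ is the least number of linear orders whose intersection is $P$.
\end{definition}

Subsets of an $M$-element set, ordered by inclusion, have dimension at most $M$.
Thus $\dim B(n,k)\leq\binom n{k+1}$ for $k\leq2$.
Recently, Poliakova~\cite{Poliakova} generalized Ziegler's example and proved $\dim B(n,k)=\Omega(n^{2k+1})$ for every fixed $k\geq3$.
She left open whether there is a polynomial upper bound.
The trivial upper bound is $|B(n,k)|$, which is $2^{\Theta(n^k)}$ by a theorem of Balko~\cite{Balko}; see Chau~\cite{Chau} for better constants.
We show that the trivial bound is correct up to the constant in the exponent.

\begin{theorem}\label{thm:main}
For every fixed $k\geq3$, we have $\dim B(n,k)=2^{\Theta(n^k)}$.
\end{theorem}

The theorem rules out both short and local descriptions of the order.

\begin{corollary}\label{cor:main}
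For every $k\geq3$ there is $c>0$ such that the following holds for large $n$.
\begin{enumerate}
\item A family of sets whose inclusion order is isomorphic to $B(n,k)$ has a ground set of size at least $2^{cn^k}$.
\item There are $\sigma\not\preceq\tau$ in $B(n,k)$ with $\sigma|_S\preceq\tau|_S$ for all $S\subseteq[n]$ of size at most $cn$.
\end{enumerate}
\end{corollary}

Our construction loosely resembles a decomposition of Bergold, Egeling, and Hoang~\cite{BEH}, whose notion of source subsets we borrow.
They show that a signotope with few plus signs splits into independent components.
Each component sits at a \emph{source subset}, which in our notation is a set of $k+1$ consecutive elements.
It is governed by the way its series are aligned, and its description does not depend on $n$.
We assemble signotopes from $\Theta(n^k)$ independent components of constant size, and we use source subsets of the components to pass information about alignments from one component to the next.
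The independence statement that we need (Lemma~\ref{lem:fill}) is a form of the standard local perturbation of a degenerate arrangement, compare~\cite{BLSWZ,CDFS}.
The obstruction inside a component (Lemma~\ref{lem:lock}) extends the one in Ziegler's example.
Section~\ref{sec:overview} gives an outline, and Sections~\ref{sec:points}--\ref{sec:proof} contain the proof.

\section{Proof overview for Theorem~\ref{thm:main}}\label{sec:overview}

From now on, $k\geq3$ is fixed, and signotopes have rank $k+1$ unless stated otherwise.
We first introduce our tool for proving $\sigma\not\preceq\tau$ and then describe the construction.

\subsection{Alignments}
Adapting the terms of~\cite{BEH}, we call a series \emph{left-aligned} in $\sigma$ if its signs begin with $+$ and end with $-$, and \emph{right-aligned} if they begin with $-$ and end with $+$.
An \emph{alignment} of $\sigma$ is a signotope $\rho$ of rank $k+2$ on the same elements such that $\rho(Y)=+$ whenever the series of $Y$ is left-aligned, and $\rho(Y)=-$ whenever it is right-aligned.
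Alignments are preserved under restriction to a subset of the elements.

\begin{lemma}\label{lem:align}
If $\sigma\preceq\tau$, then $\sigma$ and $\tau$ have a common alignment.
\end{lemma}
\begin{proof}
We use two basic facts from~\cite{MS,Ziegler}.
The two constant signotopes are the least and the greatest element of $B(n,k)$.
Further, if a linear order of the $(k+1)$-subsets runs through every series forwards or backwards, then recording $+$ for forwards and $-$ for backwards gives a signotope of rank $k+2$.
Take a sequence of single steps from the least to the greatest element that passes through $\sigma$ and $\tau$.
The order in which the subsets turn to $+$ has the stated property.
It runs forwards through the series that are left-aligned in $\sigma$ or $\tau$, and backwards through the right-aligned ones.
\end{proof}

Let $\rho$ be an alignment, let $S$ be a $(k+1)$-set, and let $s$ be an element that is larger or smaller than all of $S$.
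We say that $S$ is \emph{early for $s$} if $s>S$ and $\rho(S\cup\{s\})=+$, or $s<S$ and $\rho(S\cup\{s\})=-$.
In the proof above, this means that $S$ turns to $+$ before all other members of the series of $S\cup\{s\}$.

\subsection{Outline of the construction}
The lower bound in Theorem~\ref{thm:main} comes from the following family.

\begin{theorem}\label{thm:standard}
There are a set $W$ of size $2^{\Omega(n^k)}$ and $\sigma_w,\tau_w\in B(n,k)$ for $w\in W$ such that $\sigma_v\preceq\tau_w$ if and only if $v\neq w$.
\end{theorem}

The indices $v$ and $w$ are binary words with one letter for each vertex of a rooted tree with $\Theta(n^k)$ vertices.
Both $\sigma_v$ and $\tau_w$ have one component for each vertex.
The components of $\tau_w$ forbid certain subsets to be early at the same time, while those of $\sigma_v$ force certain subsets to be early.
In a common alignment, these constraints push a demand from the root down some branch of the tree.
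The demand can only disappear at a vertex where $v$ and $w$ differ.

Conversely, given such a vertex, we have to find a sequence of single steps.
We obtain it from a monotone motion of points in the plane, corrected locally at its degeneracies.
Section~\ref{sec:points} provides the tools for this.
Sections~\ref{sec:lock} and~\ref{sec:components} construct the components, and Section~\ref{sec:grid} places them on a grid.

\section{Signotopes from point sets}\label{sec:points}

A \emph{configuration} is a finite linearly ordered set of distinct points $(x_e,y_e)$ whose abscissae $x_e$ are nondecreasing.
For a set $X$ of elements with distinct abscissae, put
\[
\pi_X(x)=\prod_{e\in X}(x-x_e),\qquad [X]y=\sum_{e\in X}\frac{y_e}{\pi_{X\setminus\{e\}}(x_e)}.
\]
The \emph{divided difference} $[X]y$ vanishes if and only if the points of $X$ lie on the graph of a polynomial of degree at most $|X|-2$.
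For disjoint $F$ and $X$, the definition gives
\begin{equation}\label{eq:split}
[F\cup X]y=[X](y/\pi_F)+[F](y/\pi_X).
\end{equation}
A configuration is \emph{generic} if its abscissae are distinct and $[X]y\neq0$ for all $(k+1)$-sets $X$.
It is well known that the signs of these numbers then form a signotope, compare~\cite{Balko,EM}.
Indeed, $[Y\setminus\{e\}]y=[Y](xy)-x_e[Y]y$ is monotone in $x_e$.
We call such a signotope \emph{realizable}.

Suppose that the elements are partitioned into intervals $B_1<\dots<B_h$, called \emph{blocks}.
A set is \emph{mixed} if it meets at least two blocks.
Choose a number $\kappa_i$ strictly between the abscissae of $B_i$ and those of $B_{i+1}$, and put
\[
G_d(x)=\sum_{i:\,\kappa_i<x}(x-\kappa_i)^{d-1}\qquad(d\geq1).
\]
By the positivity of B-splines~\cite{CS}, for every $(d+1)$-set $X$ with distinct abscissae,
\begin{equation}\label{eq:spline}
[X]G_d>0\text{ if $X$ is mixed},\qquad [X]G_d=0\text{ otherwise}.
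\end{equation}

Given signotopes $\omega_i$ on the blocks $B_i$, we write $(\omega_1,\dots,\omega_h)^-$ for the sign function that extends all $\omega_i$ and is $-$ on the mixed sets.
We define $(\omega_1,\dots,\omega_h)^+$ likewise.
A block of size $k+1$ is a source subset, and we identify a signotope on it with its only sign.

\begin{lemma}\label{lem:sum}
If $\varphi$ is realizable and $\omega_i=\varphi|_{B_i}$, then $(\omega_1,\dots,\omega_h)^\pm$ are signotopes and
\[
(\omega_1,\dots,\omega_h)^-\preceq\varphi\preceq(\omega_1,\dots,\omega_h)^+.
\]
Such a $\varphi$ exists for any realizable $\omega_1,\dots,\omega_h$.
\end{lemma}
\begin{proof}
Let $y$ realize $\varphi$, and consider $y+tG_k$ for real $t$.
By~\eqref{eq:spline}, the signs inside the blocks do not change, and each mixed set changes once from $-$ to $+$.
After a small perturbation of $y$, these changes occur at distinct times.
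For the last claim, place realizations of the $\omega_i$ side by side and perturb.
\end{proof}

Now consider an arbitrary configuration.
A \emph{cluster} is the set of all its points on the graph of some polynomial of degree less than $k$, provided that there are at least $k+1$ of them.
A $(k+1)$-set lies in at most one cluster.
Fix the signotope $\varphi$ of a sufficiently close generic configuration with the same order of the elements.
A \emph{filling} is obtained from $\varphi$ by replacing its restriction to each cluster by an arbitrary signotope, the \emph{component} on that cluster.
If the abscissae are distinct, then the fillings do not depend on the choice of $\varphi$.

\begin{lemma}\label{lem:fill}
Let $\sigma$ and $\tau$ be fillings.
\begin{enumerate}
\item Let $X$ be a $(k+1)$-subset of a cluster $K$ and let $s\notin K$.
In the series of $X\cup\{s\}$, the sets before $X$ have one sign in $\sigma$, and the sets after $X$ have the opposite sign.
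\item The filling $\sigma$ is a signotope.
\item If $\sigma|_K\preceq\tau|_K$ for every cluster $K$, then $\sigma\preceq\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f$ be the polynomial of $K$, so that $y_s\neq f(x_s)$.
Let $e\in X$ and $X'=X\setminus\{e\}$.
The set $X'\cup\{s\}$ lies in no cluster, since $X'$ determines $f$.
In the generic configuration, its divided difference is $(y_s-\tilde f(x_s))/\pi_{X'}(x_s)$, where $\tilde f$ interpolates $X'$.
The points of $X'$ have distinct abscissae already before the perturbation, so $\tilde f$ is close to $f$.
Hence the sign of the numerator does not depend on $e$.
The denominator has one sign for $e>s$ and the other for $e<s$, which proves (a).

A series lies inside one cluster, or is as in (a), or has no member inside a cluster.
In each case it has at most one sign change, so (b) holds.
For (c), perform the single steps cluster by cluster and apply (b).
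\end{proof}

We also need a simpler kind of independence.

\begin{observation}\label{ob:indep}
Let $\mathcal K$ be a family of $(k+1)$-sets of which no two lie in a common series, and consider signotopes that agree outside $\mathcal K$.
A sign function that agrees at each set with one of them also agrees along each series with one of them, and so it is a signotope.
In particular, among these signotopes, inclusion of the plus signs implies $\preceq$.
\end{observation}

\section{An obstruction on two blocks}\label{sec:lock}

The next lemma provides signotopes that forbid several disjoint sets to be all early, and that are easy to reach as soon as one of these sets is still negative.
For $k=3$ and $m=1$, the obstruction is essentially the one found by Ziegler~\cite{Ziegler}.

\begin{lemma}\label{lem:lock}
For every $m\geq1$ there are blocks $T<C$ with $|T|=k+1$, a partition of $C$ into $(k+1)$-sets $C_1,\dots,C_m$, signotopes $\gamma_U$ on $C$ for $U\subseteq[m]$, and signotopes $\zeta_J$ on $T\cup C$ for $\emptyset\neq J\subseteq[m]$ with the following properties.
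\begin{enumerate}
\item We have $\gamma_U(C_j)=+$ if and only if $j\in U$.
The $\gamma_U$ agree on all other sets, and they are realizable with common abscissae.
\item We have $(-,\gamma_{[m]})^-\preceq\zeta_J$, and $(+,\gamma_{[m]\setminus\{j\}})^-\preceq\zeta_J$ for every $j\in J$.
\item Suppose that in an alignment of $\zeta_J$, the set $T$ is early for all elements of $C$.
Then some $C_j$ with $j\in J$ fails to be early for some element of $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
The ground set consists of
\[
Q_0<X_0<X_1<\dots<X_m<Q_1<\dots<Q_m,
\]
where each \emph{row} $X_i$ has $k-1$ elements and each \emph{column} $Q_j$ has two.
Put $T=Q_0\cup X_0$, $C_j=X_j\cup Q_j$, and $M=X_0\cup\dots\cup X_m$.
We call the sets $X_i\cup Q_j$ \emph{corners}.
As $k\geq3$, two corners share at most $k-1$ elements, so Observation~\ref{ob:indep} applies to the corners.

\smallskip
\textbf{Step 1:} \emph{Realizable signotopes that differ only at the corners.}
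Give the elements of $M$ increasing integer abscissae, and let $a_i$ be the sum of the abscissae in $X_i$.
We choose ordinates $z$ on $M$ such that
\begin{itemize}
\item $[X_i]z=0$ for every row, and $[X]z<0$ for all other $(k-1)$-sets $X\subseteq M$;
\item $[Y]z\neq0$ for all $Y\subseteq M$ of size $k$ or $k+1$.
\end{itemize}
By~\eqref{eq:spline}, with the rows as blocks, $z=-G_{k-2}$ satisfies the first condition.
To obtain the second, add a small generic constant on each row.
This works because the constant on the first row $X_i$ that meets $Y$ enters $[Y]z$ with the coefficient $[Y\cap X_i](1/\pi_{Y\setminus X_i})$.
This coefficient is nonzero by the mean value theorem, as no derivative of $1/\pi_{Y\setminus X_i}$ vanishes to the left of its poles.

Put $c_j=-2a_j$ for $j\in[m]$ and $c_0=c_m-1$, so that $c_0<c_m<\dots<c_1$.
Write $c(e)=c_j$ for $e\in Q_j$.
To the elements $e$ of the columns we assign increasing numbers $u_e$, negative on $Q_0$ and positive elsewhere, such that
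\[
D(F)=\sum_{e\in F}\frac{c(e)\,u_e^{|F|-2}}{\prod_{e'\in F\setminus\{e\}}(u_e-u_{e'})}\neq0
\]
for every set $F$ of such elements that meets at least two columns.
A generic choice will do, since $D(F)$ has a pole along $u_e=u_{e'}$ if $c(e)\neq c(e')$.

A \emph{parameter} is a pair of real vectors $(h_0,\dots,h_m)$ and $(b_0,\dots,b_m)$ for which all numbers
\begin{equation}\label{eq:corner}
h_i-c_ja_i-b_j
\end{equation}
are nonzero.
Choose $z_h$ on $M$ with $[X_i]z_h=h_i$ for all $i$.
The configuration of the parameter has the ordinates $y=z+\delta z_h$ on $M$.
An element $e\in Q_j$ has the abscissa $\Lambda u_e$ and lies on the graph of $\delta(c_jx^{k-1}+b_jx^{k-2})$.
We will use finitely many parameters, all independent of $\delta$ and $\Lambda$.
We first fix $\delta>0$ small enough and then $\Lambda$ large enough for all of them.

Consider a $(k+1)$-set $F\cup X$, where $X\subseteq M$ and $F\cap M=\emptyset$.
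If $F=\emptyset$, it has the sign of $[X]z$.
Otherwise, \eqref{eq:split} gives, as $\Lambda\to\infty$,
\[
[F\cup X]y=\frac{[X]y+o(1)}{\prod_{e\in F}(-\Lambda u_e)}+\frac{\delta D(F)+o(1)}{\Lambda}.
\]
So the sign is that of $-[X]z/u_e$ if $F=\{e\}$, and that of $D(F)$ if $F$ meets two columns.
In the remaining case $F=Q_j$, we subtract the polynomial of $Q_j$ from all ordinates before applying~\eqref{eq:split}.
This removes the second summand, and the sign is that of
\[
[X]z+\delta\Big([X]z_h-c_j\sum_{e\in X}x_e-b_j\Big).
\]
Hence the signotopes of our parameters agree outside the corners, and the corner $X_i\cup Q_j$ has the sign of~\eqref{eq:corner}.
Moreover, $D(\{e,e'\})=(c(e')-c(e))/(u_{e'}-u_e)$.
Thus, for every $(k-1)$-set $X\subseteq M$, all these signotopes satisfy:
\begin{enumerate}[label=(\roman*)]
\item $X\cup\{e,e'\}$ is positive if $e\in Q_0$ and $e'$ lies in another column;
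\item $X\cup\{e,e'\}$ is negative if $e$ and $e'$ lie in different columns other than $Q_0$;
\item $Q_0\cup X$ is negative if $X$ is not a row.
\end{enumerate}

\smallskip
\textbf{Step 2:} \emph{Properties (a) and (b).}
Given $U$, take $h_i=-a_i^2$, take $b_j=a_j^2-\frac12$ for $j\in U$ and $b_j=a_j^2+\frac12$ for $j\in[m]\setminus U$, and take $b_0$ generic.
For $j\geq1$, the number~\eqref{eq:corner} equals $-(a_i-a_j)^2\pm\frac12$, which is positive exactly when $i=j\in U$.
Let $\gamma_U$ be the restriction of this signotope to $C$.
Then (a) holds.

Let $J=\{j_1<\dots<j_\ell\}$ and put $j_0=j_{\ell+1}=0$.
Consider the cyclic system
\[
b_{j_0}<h_{j_0}<b_{j_1}<h_{j_1}<\dots<b_{j_\ell}<h_{j_\ell}<b_{j_0},
\]
together with $b_i<h_i$ for all $i\in[m]\setminus J$.
For each $j\in J\cup\{0\}$, it becomes solvable if we reverse the inequality $b_j<h_j$.
Take a solution with distinct entries and scale it up until~\eqref{eq:corner} always has the sign of the difference between the $h$-entry and the $b$-entry.
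Let $\varphi_j$ be the signotope of this parameter.
Let $\zeta_J$ be positive exactly where some $\varphi_j$ is positive.
By Observation~\ref{ob:indep}, it is a signotope and $\varphi_j\preceq\zeta_J$.
It satisfies (i)--(iii), and
\begin{enumerate}[label=(\roman*),start=4]
\item the corners $X_{j_\nu}\cup Q_{j_{\nu+1}}$ for $0\leq\nu\leq\ell$ are negative in $\zeta_J$.
\end{enumerate}
Lemma~\ref{lem:sum} gives $(\varphi_j|_T,\varphi_j|_C)^-\preceq\varphi_j$.
The left-hand side differs from the corresponding signotope in (b) only at corners where the latter is negative.
So (b) follows from Observation~\ref{ob:indep}.

\smallskip
\textbf{Step 3:} \emph{Property (c).}
Suppose that $\rho$ is an alignment of $\zeta_J$ that violates (c).
We write unions by juxtaposition, and put $P=Q_0$, $o=\max P$, and $q_j=\min Q_j$.
Let $X\subseteq M$ be a $(k-1)$-set and let $e<e'$ be elements to the right of $M$.
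The set $oXe$ is positive by (i).
It ends the series of $PXe$ and begins the series of $oXee'$.
Therefore, for every $j\geq1$,
\begin{align}
\zeta_J(PX)=-&\ \Longrightarrow\ \rho(PXq_j)=-,\label{eq:one}\\
\zeta_J(Xee')=-&\ \Longrightarrow\ \rho(oXee')=+.\label{eq:two}
\end{align}
The series of $PXQ_j$ begins with $PXq_j$ and ends with $oXQ_j$.
In between, it contains the sets $PVQ_j$, where $V$ runs through the series of $X$ in order.

Let $i=j_\nu$ and $j=j_{\nu+1}$ with $\nu<\ell$, and assume that $\rho(PX_iq_j)=+$.
For $\nu=0$ this holds because $T$ is early for $q_j$.
By (iv) and~\eqref{eq:two}, the series of $PX_iQ_j$ also ends with $+$.
Hence $\rho(PVQ_j)=+$ for $V=X_i\setminus\{\min X_i\}$.

Now slide $V$, as a window of $k-2$ consecutive elements of $X_i\cup X_j$, to the right until it equals $X_j\setminus\{\max X_j\}$.
The union $X$ of two successive windows meets both rows.
By (iii) and~\eqref{eq:one}, the series of $PXQ_j$ begins with $-$, so every $+$ in it is followed only by $+$.
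Thus $\rho(PVQ_j)=+$ persists.
We conclude that the series of $PX_jQ_j$ contains a $+$.
It ends with $-$, because $C_j$ is early for $o$.
So it begins with $\rho(PX_jq_j)=+$.

If $j=j_\ell$, this contradicts (iv) and~\eqref{eq:one}.
Otherwise, let $j'=j_{\nu+2}$.
The series of $PX_jq_jq_{j'}$ begins with $+$, and it ends with $\rho(oX_jq_jq_{j'})=+$ by (ii) and~\eqref{eq:two}.
Hence $\rho(PX_jq_{j'})=+$, which is our assumption for $\nu+1$.
By induction we reach the contradiction.
\end{proof}

\section{The two kinds of components}\label{sec:components}

From now on, we take $C$, $C_j$, $\gamma_U$, and $\zeta_J$ from Lemma~\ref{lem:lock} with $m=k+2$.
Let $E$ be the ordered set with blocks $T_1<\dots<T_k<C$, where $|T_j|=k+1$.
All clusters that carry information will be copies of $E$.
The sets $C_1,\dots,C_k$ correspond to the directions of a grid, and $C_{k+1}$ and $C_{k+2}$ correspond to the two letters of our words.
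We begin with the components of the lower signotopes.

\begin{lemma}\label{lem:lower}
For $i\in\{k+1,k+2\}$ there is a signotope $\alpha_i$ on $E$ with $\alpha_i(C_i)=+$ and the following properties.
\begin{enumerate}
\item Let $i\in U\subseteq[m]$, and let $\eps_j=+$ exactly if $j\notin U$.
Then $\alpha_i\preceq(\eps_1,\dots,\eps_k,\gamma_U)^+$.
\item In every alignment of $\alpha_i$ and for every $j\in[k]$, the set $T_j$ is early for some element of $C_j$, or $C_j$ is early for some element of $T_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:lock} with $m=1$ and negate all signs of $\zeta_{\{1\}}$.
Negation reverses $\preceq$ and negates alignments.
So we get a signotope $\chi$ on two blocks of size $k+1$ with $\chi\preceq(+,-)^+$ and $\chi\preceq(-,+)^+$, such that in every alignment one of the blocks is early for some element of the other.

Take realizations $y$ of the $\gamma_U$ with common abscissae.
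Their vectors $([C_j]y)_{j\in[m]}$ meet all open orthants.
Hence some convex combination $y$ has $[C_j]y=0$ for all $j$, while every other $(k+1)$-subset of $C$ keeps its sign.
Let $f_j$ be the polynomial of degree less than $k$ through $C_j$.
Its graph contains no other point of $C$, so the $f_j$ are distinct.
For $j\in[k]$, place the points of $T_j$ on the graph of $f_j$, in the order of $E$ and away from the graphs of the other polynomials.
Then the sets $T_j\cup C_j$ for $j\in[k]$, $C_{k+1}$, and $C_{k+2}$ are clusters.
Let $\alpha_i$ be the filling with $\chi$ on each $T_j\cup C_j$, with $+$ on $C_i$, and with the constant $-$ on all other clusters.
It satisfies (b).

For (a), choose $z$ such that $[T_j]z$ has the sign $\eps_j$ and $[C_j]z$ has the sign $\gamma_U(C_j)$ for all $j$.
This is possible because these sets are disjoint.
For small $\delta>0$, the ordinates $y+\delta G_k+\delta^2z$ realize a signotope $\varphi$, which is also a filling.
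Its component on $T_j\cup C_j$ is $(\eps_j,-\eps_j)^+$, and $\varphi(C_i)=+$.
So $\alpha_i\preceq\varphi$ by Lemma~\ref{lem:fill}.
The restrictions of $\varphi$ to the blocks are $\eps_1,\dots,\eps_k,\gamma_U$, and Lemma~\ref{lem:sum} completes the proof.
\end{proof}

The components of the upper signotopes are the $\zeta_J$ with $k-1$ idle blocks added.

\begin{lemma}\label{lem:upper}
For $i\in[k]$ and $\emptyset\neq J\subseteq[m]$ there is a signotope $\beta_{i,J}$ on $E$ whose restriction to $T_i\cup C$ is $\zeta_J$ and which has the following property.
If $(\eps_i,\gamma_U)^-\preceq\zeta_J$ and $\eps_j=-$ for all $j\neq i$, then $(\eps_1,\dots,\eps_k,\gamma_U)^-\preceq\beta_{i,J}$.
\end{lemma}
\begin{proof}
Extend the common abscissae of the $\gamma_U$ to distinct abscissae on $E$.
Let $y$ vanish on $T_i\cup C$ and be generic elsewhere, with $[T_j]y<0$ for $j\neq i$.
The only cluster is $T_i\cup C$, and we let $\beta_{i,J}$ be the filling with the component $\zeta_J$.
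Let $z$ realize $\eps_i$ on $T_i$ and $\gamma_U$ on $C$.
For small $\delta>0$, the signotope $\varphi$ of $y-\delta G_k+\delta^2z$ is the filling with the component $(\eps_i,\gamma_U)^-$.
Lemmas~\ref{lem:sum} and~\ref{lem:fill} give $(\eps_1,\dots,\eps_k,\gamma_U)^-\preceq\varphi\preceq\beta_{i,J}$.
\end{proof}

\section{A moving grid of clusters}\label{sec:grid}

We now construct a configuration of $O(N)$ moving points that has $N^k$ copies of $E$ among its clusters, both at time $0$ and at time $1$.
In between, the copies of $T_j$ advance by one step in the $j$-th direction of the grid.

Assign increasing even integers $\xi_e$ to the elements $e\in E$.
For $j\in[k]$, choose an odd integer $\kappa_j$ that separates $T_j$ from the next block, and put
\[
g_j(x)=-\sum_{l=j}^k(x-\kappa_l)^{k-1},\qquad f_{\bp}=p_1g_1+\dots+p_kg_k\quad\text{for }\bp\in\Z^k.
\]
The $g_j$ are linearly independent, as the $k$ powers $(x-\kappa_l)^{k-1}$ are.
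So the $f_{\bp}$ are distinct.
The function $g=G_k+g_1$ equals $g_j$ on $T_j$ and vanishes on $C$.
It has the same $k$-th divided differences as $G_k$.

For each $e\in E$, let $L_e$ be an interval of integers that contains $f_{\bp}(\xi_e)$ for all $\bp\in\{0,\dots,N\}^k$.
Our elements are the pairs $(e,\lambda)$ with $\lambda\in L_e$, and we call $e$ the \emph{type} of $(e,\lambda)$.
For large $n$, we can arrange that there are exactly $n$ elements and that $N=\Omega(n)$.
At time $t\in[0,1]$, the element $(e,\lambda)$ is the point
\[
\big(\xi_e,\ \lambda+t\,g(\xi_e)\big).
\]
The blocks of $E$ divide these elements into $k+1$ blocks.
A \emph{core} is a cluster of the configuration formed by a single block.
On each block $g$ is a polynomial of degree less than $k$, so the cores do not depend on $t$.
At any time, a cluster meets each block in a core or in at most $k$ elements.

For $\bp\in\{0,\dots,N\}^k$ and $S\subseteq E$, put $S(\bp)=\{(e,f_{\bp}(\xi_e)):e\in S\}$.
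The sets $T_j(\bp)$ and $C(\bp)$ are cores.
With $\be_j$ the $j$-th unit vector, the cluster on the graph of $f_{\bp}$ is
\begin{align*}
K_0(\bp)&=T_1(\bp)\cup\dots\cup T_k(\bp)\cup C(\bp)&&\text{at time }0,\\
K_1(\bp)&=T_1(\bp-\be_1)\cup\dots\cup T_k(\bp-\be_k)\cup C(\bp)&&\text{at time $1$, for }\bp\in[N]^k.
\end{align*}
We identify both with $E$ through the types.

To define fillings, we have to separate the abscissae.
We move $(e,\lambda)$ to the abscissa $\xi_e+\eta\theta_{e,\lambda}$, with generic $\theta$ and small $\eta>0$, and order the elements accordingly.
Consider a $(k+1)$-set $X$ in which the largest multiplicity of a type is $\mu\geq2$.
By~\eqref{eq:split}, as $\eta\to0$, the number $\eta^{\mu-1}[X]y$ tends to a sum over the types of multiplicity $\mu$.
Each summand is a nonzero constant times the divided difference of the ordinates of this type with respect to the nodes $\theta_{e,\lambda}$.
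Since divided differences annihilate constants, the limit does not depend on $t$.
It has a pole where two of these nodes coincide, so it is nonzero for generic $\theta$.
Thus every set with a repeated type has a sign that does not depend on $t$, and we use this sign in all fillings.

The other $(k+1)$-sets have distinct abscissae without the perturbation.
By~\eqref{eq:spline}, their divided difference is constant in $t$ if they lie in one block, and it is a strictly increasing affine function of $t$ if they are mixed.

A \emph{state} $\omega$ is a choice of a realizable signotope on each core.
Let $\omega_t^-$ be the filling at time $t$ whose components agree with $\omega$ on the cores and are $-$ on their mixed sets.
Define $\omega_t^+$ likewise.

\begin{lemma}\label{lem:move}
For every state $\omega$, we have $\omega_0^+\preceq\omega_1^-$.
\end{lemma}
\begin{proof}
Call $t$ critical if $t\in\{0,1\}$ or some cluster at time $t$ is mixed.
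There are finitely many critical times.
At each of them, $\omega_t^-\preceq\omega_t^+$ by Lemmas~\ref{lem:sum} and~\ref{lem:fill}.
For consecutive critical times $t<t'$, we have $\omega_t^+=\omega_{t'}^-$.
Indeed, both give a mixed set with distinct types the sign that it has between $t$ and $t'$, and the remaining signs do not depend on the time.
\end{proof}

The second property of the motion is that a set which is early at time $0$ is also early at time $1$.

\begin{lemma}\label{lem:link}
Let $\sigma$ and $\tau$ be fillings at the times $0$ and $1$ with a common alignment $\rho$.
Let $S$ be a $(k+1)$-subset of a core, and let $K$ and $K'$ be the clusters that contain $S$ at these times.
Let $s'\in K'$ lie outside the block of $S$.
Then $S$ is early for $s'$ in each of the following cases:
\begin{enumerate}
\item $\sigma(S)=+$;
\item $S$ is early for some $s\in K$ that lies outside the block of $S$, on the same side as $s'$.
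\end{enumerate}
\end{lemma}
\begin{proof}
We treat the case $s'>S$.
The other case is its mirror image, with all series read backwards and $\rho$ negated.
We again write unions by juxtaposition, and put $R=S\setminus\{\min S\}$.
The divided difference of $Rs'$ is strictly increasing and vanishes at time $1$.
Hence $s'\notin K$ and $\sigma(Rs')=-$.
In case (a), the series of $Ss'$ is therefore left-aligned in $\sigma$, as required.

In case (b), we similarly get $s\notin K'$ and $\tau(Rs)=+$.
Suppose that $s<s'$.
The series of $Rss'$ begins with $Rs,Rs'$, and $Rs'\subseteq K'$.
By Lemma~\ref{lem:fill}(a), this series is left-aligned in $\tau$, so $\rho(Rss')=+$.
The series of $Sss'$ thus begins with $\rho(Ss)=+$ and ends with $+$, whence $\rho(Ss')=+$.

Suppose that $s'<s$.
The series of $Rs's$ begins with $Rs',Rs$, and $Rs\subseteq K$.
By Lemma~\ref{lem:fill}(a), it is right-aligned in $\sigma$, so $\rho(Rs's)=-$.
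The series of $Ss's$ thus has the second entry $\rho(Ss)=+$ and the last entry $-$.
Its first entry $\rho(Ss')$ must be $+$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We now combine the components of Section~\ref{sec:components} with the grid of Section~\ref{sec:grid}.

\begin{proof}[Proof of Theorem~\ref{thm:standard}]
For $\bp\in[N]^k$, let $i(\bp)$ be the least $i$ with $p_i>1$, and put $i(\bp)=1$ for the \emph{root} $\bp=(1,\dots,1)$.
We call $\bp-\be_{i(\bp)}$ the \emph{parent} of $\bp$.
This defines a tree on $[N]^k$, together with one extra vertex $\bp_0$, the parent of the root.
Let $I(\bp)$ be the set of all $j\in[k]$ such that $\bp+\be_j$ is a child of $\bp$.
Let $W$ be the set of all maps $[N]^k\to\{k+1,k+2\}$, so that $|W|=2^{\Omega(n^k)}$.
For $v,w\in W$, we define two signotopes.
\begin{itemize}
\item The filling $\sigma_v$ at time $0$ has the component $\alpha_{v(\bp)}$ on $K_0(\bp)$ for $\bp\in[N]^k$.
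On $K_0(\bp_0)$, its only positive set is the source subset $T_1(\bp_0)$.
All other components are constant $-$.
\item The filling $\tau_w$ at time $1$ has the component $\beta_{i(\bp),J(\bp)}$ on $K_1(\bp)$ for $\bp\in[N]^k$, where $J(\bp)=I(\bp)\cup\{w(\bp)\}$.
All other components are constant $+$.
\end{itemize}

\textbf{Case 1:} \emph{$v=w$.}
Suppose that $\sigma_v\preceq\tau_w$, and fix a common alignment by Lemma~\ref{lem:align}.
For $\bp\in[N]^k$, let $A(\bp)=T_{i(\bp)}(\bp-\be_{i(\bp)})$ be the block of $K_1(\bp)$ that arrives from the parent.
Call $\bp$ \emph{active} if $A(\bp)$ is early for all elements of $C(\bp)$.
The root is active by Lemma~\ref{lem:link}(a).

Let $\bp$ be active.
The restriction of $\tau_w$ to $A(\bp)\cup C(\bp)$ is $\zeta_{J(\bp)}$.
By Lemma~\ref{lem:lock}(c), there is $j\in J(\bp)$ such that $C_j(\bp)$ fails to be early for some element of $A(\bp)$.
The set $C_{v(\bp)}(\bp)$ is positive in $\sigma_v$, so Lemma~\ref{lem:link}(a) gives $j\neq v(\bp)=w(\bp)$.
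Hence $j\in I(\bp)$.
By Lemma~\ref{lem:link}(b), the set $C_j(\bp)$ is early for no element of $T_j(\bp)$.
By Lemma~\ref{lem:lower}(b), the set $T_j(\bp)$ is then early for some element of $C_j(\bp)$.
By Lemma~\ref{lem:link}(b) again, it is early for all elements of $C(\bp+\be_j)$.
So every active vertex has an active child, which is impossible in a finite tree.

\smallskip
\textbf{Case 2:} \emph{$v(\bp^*)\neq w(\bp^*)$ for some $\bp^*$.}
Consider the path in the tree from $\bp_0$ to $\bp^*$.
For $\bp\in[N]^k$, put
\[
U(\bp)=
\begin{cases}
[m]\setminus\{j\}&\text{if the path goes from $\bp$ to $\bp+\be_j$},\\
[m]\setminus\{w(\bp)\}&\text{if }\bp=\bp^*,\\
[m]&\text{if $\bp$ is not on the path}.
\end{cases}
\]
Define a state $\omega$ as follows.
For $\bp\in[N]^k$, the core $C(\bp)$ carries $\gamma_{U(\bp)}$.
The core $T_j(\bp)$ carries $+$ if the path goes from $\bp$ to $\bp+\be_j$.
All other cores carry the constant $-$, which is realized by $y=-x^k$.

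We compare $\sigma_v$ with $\omega_0^+$ on each cluster.
On $K_0(\bp)$ with $\bp\in[N]^k$, Lemma~\ref{lem:lower}(a) applies, since $v(\bp)\in U(\bp)$.
On $K_0(\bp_0)$, Lemma~\ref{lem:sum} applies.
On the other clusters, the component of $\sigma_v$ is the least element.
Hence $\sigma_v\preceq\omega_0^+$ by Lemma~\ref{lem:fill}(c).

Next, we compare $\omega_1^-$ with $\tau_w$.
Among the first $k$ blocks of $K_1(\bp)$, only $A(\bp)$ can carry $+$.
If it does, then $\bp$ is on the path, and $U(\bp)$ misses exactly one index, which lies in $J(\bp)$.
If it does not, then $U(\bp)=[m]$.
In both cases, Lemmas~\ref{lem:lock}(b) and~\ref{lem:upper} apply.
On the other clusters, the component of $\tau_w$ is the greatest element.
Hence $\omega_1^-\preceq\tau_w$, and Lemma~\ref{lem:move} gives
\[
\sigma_v\preceq\omega_0^+\preceq\omega_1^-\preceq\tau_w.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
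Consider linear orders whose intersection is $B(n,k)$.
For each $w\in W$, one of them has $\tau_w<\sigma_w$.
No order does this for two different indices $v$ and $w$, since it would contain the cycle $\tau_v<\sigma_v\leq\tau_w<\sigma_w\leq\tau_v$.
Thus $\dim B(n,k)\geq|W|=2^{\Omega(n^k)}$.
On the other hand, $\dim B(n,k)\leq|B(n,k)|=2^{O(n^k)}$ by~\cite{Balko}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (a) holds because the dimension of an inclusion order is at most the size of its ground set.
If (b) fails, then the restrictions embed $B(n,k)$ into a product of at most $2^n$ copies of $B(\lfloor cn\rfloor,k)$.
The dimension is subadditive under products, so $\dim B(n,k)\leq2^{n+O(c^kn^k)}$.
For small $c$, this contradicts Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks}

The assumption $k\geq3$ in Theorem~\ref{thm:main} cannot be weakened, by the theorem of Felsner and Weil~\cite{FW00}.
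So the dimension jumps from at most $\binom n3$ for $k=2$ to $2^{\Theta(n^3)}$ for $k=3$.
Our proof needs the assumption in Lemma~\ref{lem:lock}.
For $k=2$, the rows are single elements, and two corners in the same column lie in a common series.

We made no attempt to optimize the constant in the exponent.
It would be interesting to know how the ratio $\log\dim B(n,k)/\log|B(n,k)|$ behaves.
Our construction also needs $n$ to be large compared with $k$, and it says nothing about the regime of~\cite{BEH}, where $n-k$ is fixed.

Finally, Marc~\cite{Marc} showed that computing flip distances in higher Bruhat orders is NP-hard.
The relation $\preceq$ itself is in NP, and for $k\leq2$ it is an inclusion test.
In view of Corollary~\ref{cor:main}, we ask whether it is NP-complete for every fixed $k\geq3$.

\end{document}
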